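# Optimal effective metrics for birefringent media, and a sharp quantitative form of the consistency conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An electromagnetic medium provides an analogue space-time only if its constitutive tensor satisfies certain consistency conditions. These are exact equalities, which a real material can at best meet approximately. Here we treat an arbitrary lossless medium of positive energy, with all 21 components of its constitutive tensor free. We construct an optimal effective metric as a function of the permittivity $\epsilon$, the permeability $\mu$, and the magneto-electric tensor $\zeta$. We then show that its error $\delta$, measured as a logarithmic ratio of energy densities, is controlled by the largest logarithmic ratio $\Delta$ of the two refractive indices:
$$\cosh(\Delta/2)\le\cosh\delta\le\cosh^2(\Delta/2).$$
Neither bound can be improved, and no smallness assumption is made. The known equivalence between vanishing birefringence and the existence of an effective metric is the case $\Delta=0$. We also reduce the consistency conditions to one scalar inequality, and bound the error made in the resonance frequencies of an inhomogeneous cavity.

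## I. Introduction

A linear medium is described by a constitutive tensor $Z^{abcd}$. It mimics a space-time if, for some Lorentzian metric $g_{\rm eff}$,
$$Z^{abcd}=\frac12\sqrt{\frac{\det g_{\rm eff}}{\det g}}\left([g_{\rm eff}^{-1}]^{ac}[g_{\rm eff}^{-1}]^{bd}-[g_{\rm eff}^{-1}]^{ad}[g_{\rm eff}^{-1}]^{bc}\right),\tag{1}$$
where $g$ is the background metric. Schuster and Visser [1] expressed the consistency conditions for (1) covariantly in terms of $\epsilon$, $\mu^{-1}$, and $\zeta$, and reconstructed $g_{\rm eff}$ whenever the conditions hold. The passage from metric to medium goes back to Plebański [2], and the related closure condition is studied in [3].

The optical meaning of these conditions is also understood. Lämmerzahl and Hehl [4] and Itin [5] derived a Lorentzian light cone from the absence of birefringence. Favaro and Bergamin [6] showed that a skewon-free medium with a single Lorentzian light cone has the form (1), up to a constant factor and an axion term. Dahl [7] gave a second proof. Birefringent media have been compared with metric ones perturbatively, about a given metric [8, 9].

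These results leave two practical questions open. Which metric should be assigned to a medium that violates the conditions? And if the birefringence is known to be at most a given amount, how wrong can that metric be? Continuity does not give a uniform answer, since the set of media is not compact.

We shall answer both questions. The quantities involved are defined precisely in section II: $\Delta$ is the largest logarithmic ratio of the two refractive indices, and $\delta$ is the smallest number such that the energy density agrees with that of some metric medium to within a factor $e^{\pm\delta}$.

**Theorem.** *For every lossless medium of positive energy,*
$$\cosh(\Delta/2)\ \le\ \cosh\delta\ \le\ \cosh^2(\Delta/2).\tag{2}$$
*The distance $\delta$ is attained by the metric* (17). *Conversely, for each $\delta>0$, every value of $\Delta$ with*
$$2\,\mathrm{arcosh}\sqrt{\cosh\delta}\ <\ \Delta\ \le\ 2\delta\tag{3}$$
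*occurs for some medium.*

In particular
$$\tfrac12\Delta\le\delta\le\Delta,\qquad \delta\le\sqrt2\,\sinh(\Delta/2),$$
and the sharp constant for weak birefringence is $1/\sqrt2$. At $\Delta=0$ we recover the positive-energy case of [6, 7]. We know of no earlier non-perturbative estimate of this kind.

Section II collects general properties of lossless media. In section III we construct the optimal metric, first for $\zeta=0$ and then in general. Section IV proves the upper bound in (2), which is the main difficulty, and section V draws two consequences. Two appendices follow the conclusion: one contains a fixed-point lemma, and the other the media that realize (3).

### Notation

The signature is $(-+++)$. Except in section V.B we work at one point, in an orthonormal rest frame of an observer with four-velocity $V^a$. On $\mathbb C^3$ we write $\langle v',v\rangle=\bar v'\cdot v$, and for a matrix $M$ we write $M(v',v)=v'^TMv$. Orthogonality of complex vectors refers to $\langle\,,\rangle$.

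## II. General properties of lossless media

### A. The $6\times6$ energy matrix

The 21 components of $Z$ split into symmetric matrices $\epsilon$ and $\mu^{-1}$ and an arbitrary matrix $\zeta$, all real. We take the signs that follow from the Lagrangian $\frac12\mathbf E\cdot\epsilon\mathbf E+\mathbf E\cdot\zeta\mathbf B-\frac12\mathbf B\cdot\mu^{-1}\mathbf B$:
$$\mathbf D=\epsilon\mathbf E+\zeta\mathbf B,\qquad \mathbf H=-\zeta^T\mathbf E+\mu^{-1}\mathbf B.$$
Our one assumption is that the energy density
$$\mathcal U=\tfrac12(\mathbf E\cdot\mathbf D+\mathbf H\cdot\mathbf B)=\tfrac12(\mathbf E\cdot\epsilon\mathbf E+\mathbf B\cdot\mu^{-1}\mathbf B)$$
is positive definite. With $\mathbf x=(\mathbf D,\mathbf B)$ and $\mathbf y=(\mathbf E,\mathbf H)$ we have $\mathbf y=\mathcal N\mathbf x$ and $2\,\mathcal U=\mathbf x\cdot\mathcal N\mathbf x$, where
$$\mathcal N^{-1}=\begin{pmatrix}\epsilon+\zeta\mu\zeta^T&\zeta\mu\\ \mu\zeta^T&\mu\end{pmatrix}.\tag{4}$$
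Every positive definite symmetric $6\times6$ matrix arises in this way.

### B. Utilizing duality

By [2], the medium has the form (1) exactly when
$$\mathcal N^{-1}=\begin{pmatrix}\mathsf e&\mathbf w\times\\-\mathbf w\times&\mathsf e\end{pmatrix},\tag{5}$$
with $\mathsf e$ symmetric. The metric is then conformal to
$$-(dt+w_i\,dx^i)^2+\det\mathsf e\;[\mathsf e^{-1}]_{ij}\,dx^idx^j.\tag{6}$$
Equivalently, the energy is invariant under the duality rotation $J:(\mathbf D,\mathbf B)\mapsto(-\mathbf B,\mathbf D)$. For duality-symmetric media see also [10].

Plane waves detect neither an overall admittance $Y>0$ nor an axion $\theta$, so both must be allowed. Let $\mathcal N_{Y,\theta}$ belong to the rescaled medium $\big(\epsilon/Y,\ \mu^{-1}/Y,\ (\zeta-\theta\mathbb 1)/Y\big)$. It arises from the substitution
$$\mathbf x\mapsto G\mathbf x,\qquad \mathbf y\mapsto G^{-T}\mathbf y,\qquad G=\frac1{\sqrt Y}\begin{pmatrix}1&-\theta\\0&Y\end{pmatrix}.$$
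This is part of the $SL(2,\mathbb R)$ action which preserves the dispersion relation [11].

We call a medium *metric* if some $\mathcal N_{Y,\theta}$ has the form (5). This means that $\mathcal N$ is invariant under
$$j=G^{-1}JG=\frac1Y\begin{pmatrix}\theta&-Y^2-\theta^2\\1&-\theta\end{pmatrix}.\tag{7}$$
These matrices fill one sheet of the hyperboloid $\operatorname{tr}j=0$, $\det j=1$. Metric media have $9+2$ parameters, so ten consistency conditions remain.

We measure their failure by the Thompson distance [12] to the metric media:
$$\delta=\inf\{s:\ e^{-s}\mathcal N_0\le\mathcal N\le e^{s}\mathcal N_0\ \text{ for some metric medium }\mathcal N_0\}.$$

### C. A variational formula for the birefringence

Plane waves obey $\omega\mathbf x=\mathsf C\mathbf y$, where $\mathsf C\mathbf y=(-\mathbf k\times\mathbf H,\ \mathbf k\times\mathbf E)$. The matrix $\mathsf C$ is symmetric, with double eigenvalues $\pm|\mathbf k|$ and $0$. Hence there are two positive frequencies $\omega_+\ge\omega_-$, and we define
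$$\Delta=\max_{\mathbf k\neq0}\ \ln\frac{\omega_+(\mathbf k)}{\omega_-(\mathbf k)}.$$

Take $|\mathbf k|=1$. A wave with $\omega\ne0$ has transverse $\mathbf x$, and $\omega\,\mathsf C\mathbf x$ equals the transverse part of $\mathcal N\mathbf x$. Rayleigh's principle therefore gives
$$\omega_+=\max_{\mathbf y}\frac{2\,\mathbf k\cdot(\mathbf E\times\mathbf H)}{\mathbf y\cdot\mathcal N^{-1}\mathbf y},\qquad 
\frac1{\omega_-}=\max_{\mathbf D,\mathbf B\perp\mathbf k}\frac{2\,\mathbf k\cdot(\mathbf D\times\mathbf B)}{\mathbf x\cdot\mathcal N\mathbf x}.$$
In the second expression $\mathbf D\times\mathbf B$ is parallel to $\mathbf k$, and every $\mathbf x$ is transverse to some $\mathbf k$. Multiplying the two expressions and maximizing over $\mathbf k$ yields
$$e^{\Delta}=\max_{\mathbf x,\mathbf y}\frac{4\,(\mathbf E\times\mathbf H)\cdot(\mathbf D\times\mathbf B)}{(\mathbf y\cdot\mathcal N^{-1}\mathbf y)(\mathbf x\cdot\mathcal N\mathbf x)},\tag{8}$$
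where $\mathbf x$ and $\mathbf y$ vary *independently*.

Metric media have $\Delta=0$. Replacing $\mathcal N$ by a metric medium at distance $s$ changes the denominator of (8) by a factor of at most $e^{2s}$. Thus
$$\Delta\le2\delta,\tag{9}$$
which is the lower bound in (2).

## III. Easing in: the nearest effective metric

### A. Vanishing magneto-electric $\zeta$

For $\zeta=0$, choose spatial coordinates in which $\epsilon$ and $\mu$ are both diagonal. Order the ratios $r_i=\epsilon_i/\mu_i$ so that $r_1\ge r_2\ge r_3$. Along the second axis the squared phase speeds are $1/(\epsilon_1\mu_3)$ and $1/(\epsilon_3\mu_1)$, so $\Delta\ge\frac12\ln(r_1/r_3)$.

The metric medium with
$$\mathsf e=\mathrm{diag}\big(\sqrt{\epsilon_i\mu_i}\big),\qquad \mathbf w=0,\qquad Y=(r_1r_3)^{1/4},\qquad\theta=0$$
lies at distance $\frac14\ln(r_1/r_3)$. Comparison with (9) shows that it is optimal, and that
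$$\delta=\frac\Delta2=\frac14\ln\frac{r_1}{r_3}.$$
The best metric is thus built from the geometric mean of $\epsilon$ and $\mu$.

### B. Non-vanishing magneto-electric $\zeta$

Fix $(Y,\theta)$, pass to the rescaled medium, and regard its energy as a function of $\mathbf D+i\mathbf B\in\mathbb C^3$. The energy is a positive Hermitian form plus the real part of a complex quadratic form. Takagi's factorization [13] diagonalizes both. After rescaling the coordinates, we obtain $R\in GL(3,\mathbb C)$ and $\delta_1\ge\delta_2\ge\delta_3\ge0$ such that
$$\mathbf D+i\mathbf B=Rv,\qquad \mathbf x\cdot\mathcal N_{Y,\theta}\mathbf x=\nu(v):=\sum_{k=1}^3\left[e^{-\delta_k}(\mathrm{Re}\,v_k)^2+e^{\delta_k}(\mathrm{Im}\,v_k)^2\right].\tag{10}$$

Here $J$ acts as multiplication by $i$, and $\max\nu(iv)/\nu(v)=e^{2\delta_1}$. A $J$-invariant energy can therefore be no closer to $\nu$ than $\delta_1$. The $J$-invariant energy $|v|^2$ is exactly this close. Hence $\delta$ is the minimum of $\delta_1$ over $(Y,\theta)$.

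In the normal form, $\mathbf x\cdot\mathcal N_{Y,\theta}J\mathbf x=2\sum_k\sinh\delta_k\,\mathrm{Re}\,v_k\,\mathrm{Im}\,v_k$. Undoing the rescaling, we find
$$\sinh\delta=\min_j f(j),\qquad f(j):=\max_{\mathbf x}\frac{\mathbf x\cdot\mathcal Nj\mathbf x}{\mathbf x\cdot\mathcal N\mathbf x}=\sinh\delta_1.\tag{11}$$

The minimum exists, because $e^{\delta_1}$ is an operator norm of $j$ and so diverges at infinity. It is also unique. The function $f$ is convex and positively homogeneous, and the midpoint of two distinct points of the hyperboloid has determinant greater than one. This settles the case $\delta>0$. If $\delta=0$, two distinct minimizers would both be antisymmetric with respect to $\mathcal N$. Their difference has non-zero real eigenvalues, which is impossible. It follows that the optimal $(Y,\theta)$ depends continuously on the medium.

Next we express the birefringence in the same variables. Put
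$$\mathbf E+i\mathbf H=-i\bar R^{-T}v',\qquad M=\bar R^{-1}R,\qquad\text{so that}\qquad M\bar M=\mathbb 1.\tag{12}$$
Then $\mathbf y\cdot\mathcal N_{Y,\theta}^{-1}\mathbf y=\nu(v')$. The Binet–Cauchy identity gives
$$4(\mathbf E\times\mathbf H)\cdot(\mathbf D\times\mathbf B)=|(\mathbf E-i\mathbf H)\cdot(\mathbf D+i\mathbf B)|^2-|(\mathbf E+i\mathbf H)\cdot(\mathbf D+i\mathbf B)|^2,$$
so (8) becomes
$$e^{\Delta}=\max_{v,v'\neq0}\frac{|\langle v',v\rangle|^2-|M(v',v)|^2}{\nu(v')\,\nu(v)}.\tag{13}$$
This formula is unchanged by $M\to M^T$.

Finally, we need to recognize the optimal $(Y,\theta)$. Suppose $\delta_1>0$, and let $\Pi\subset\mathbb R^3$ be spanned by those basis vectors $e_k$ with $\delta_k=\delta_1$. The quotient defining $f(J)$ is maximal at the real multiples of
$$v=(e^{\delta_1/2}+ie^{-\delta_1/2})\,\xi,\qquad \xi\in\Pi,\quad|\xi|=1.$$
A general $j$ acts on $X=\mathbf D+i\mathbf B$ as $X\mapsto i\sqrt{1+|c|^2}\,X+c\bar X$, with $c\in\mathbb C$. At the vectors above, its quotient equals
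$$\sqrt{1+|c|^2}\,\sinh\delta_1+\cosh\delta_1\ \mathrm{Re}\big[i\bar c\,M(\xi,\xi)\big].$$
Consequently $c=0$ is optimal if and only if
$$0\in\mathrm{conv}\{M(\xi,\xi):\ \xi\in\Pi,\ |\xi|=1\}.\tag{14}$$
Indeed, if (14) holds, averaging over $\xi$ gives $f(j)\ge f(J)$. If it fails, a separating line supplies a direction of $c$ in which the quotient decreases to first order at every maximizer, and then so does the maximum.

### C. The fully covariant form

The geometric mean of two positive matrices,
$$\mathrm{GM}(A,B)=A^{1/2}\big(A^{-1/2}BA^{-1/2}\big)^{1/2}A^{1/2},\tag{15}$$
commutes with inversion and with changes of basis [14]. By (10), the mean of $\nu(v)$ and $\nu(iv)$ is $|v|^2$. So we take $(Y,\theta)$ from (11) and read off $\mathsf e$ and $\mathbf w$ from
$$\begin{pmatrix}\mathsf e&\mathbf w\times\\-\mathbf w\times&\mathsf e\end{pmatrix}=\mathrm{GM}\big(\mathcal N_{Y,\theta}^{-1},\ J^T\mathcal N_{Y,\theta}^{-1}J\big).\tag{16}$$

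Regard $\mathsf e^{ab}$ and $w_a$ as tensors orthogonal to $V^a$. Following [1], let $\mathsf e^\#$ be the Moore–Penrose pseudo-inverse, and let $\mathrm{pdet}\,\mathsf e$ be the product of the non-zero eigenvalues of $\mathsf e^a{}_b$. Normalizing (6) so that $\det g_{\rm eff}=\det g$, we arrive at
$$[g_{\rm eff}]_{ab}=-\frac{(V_a-w_a)(V_b-w_b)}{\sqrt{\mathrm{pdet}\,\mathsf e}}+\sqrt{\mathrm{pdet}\,\mathsf e}\ \,\mathsf e^{\#}_{ab}.\tag{17}$$
The medium with this metric, admittance $Y$, and axion $\theta$ lies at distance exactly $\delta$ from the given one. If (1) holds, then (17) returns that metric. For $\zeta=0$ and $\epsilon=\mu$ it is the rest-frame formula of [1].

## IV. The sharp upper bound

Choose the optimal $(Y,\theta)$, so that $\delta_1=\delta$. We may assume $\delta>0$. Define $\beta\in(0,\delta)$ by $\cosh^2\beta=\cosh\delta$. We must prove $\Delta\ge2\beta$, and so we **assume $\Delta<2\beta$** throughout this section.

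The idea is that this assumption keeps $M$ away from zero on a large set, while the constraint $M\bar M=\mathbb 1$ forbids this.

### A. A winding number

If $M(\xi,\xi)=0$ for a unit vector $\xi\in\Pi$, then (13) gives $\Delta\ge2\delta$. So the set in (14) misses the origin, although its convex hull contains it.

This excludes $\dim\Pi=1$. It also excludes $\dim\Pi=3$, by Brickman's theorem [15]: the image of the unit sphere of $\mathbb R^n$, $n\ge3$, under two real quadratic forms is convex. Thus $\Pi=\mathrm{span}(e_1,e_2)$, and the set is an ellipse surrounding the origin.

Put $m=(e_1\mp ie_2)/\sqrt2$ and $\xi_\lambda=\lambda m+\bar\lambda\bar m$, with $|\lambda|=1$. For one of the two signs,
$$\lambda\mapsto M(\xi_\lambda,\xi_\lambda)\quad\text{has winding number }+2.\tag{18}$$
We fix that sign. The same statement then holds for $M^T$.

### B. The key estimate

Introduce the constants
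$$\tau=\tanh\beta,\qquad t=\sqrt{2-\tau^2},\qquad \ell=\frac1{1+\tau-\tau^2},\qquad \kappa_0=(1-\tau)\ell,$$
$$P_0=1+\ell t^2=\ell(3+\tau-2\tau^2).$$
Note that $t>1$ and $0<\kappa_0<\ell<1$. For $\kappa>0$, let $K=\mathrm{diag}(\ell,\kappa)$ act on $m^\perp$ in the basis $(\bar m,e_3)$, and set
$$A=2\tau\ell+\frac{(\kappa-\kappa_0)^2}{\kappa_0},\qquad Q_r=2\tau\ell-Ar^2.$$
For $u=u_2\bar m+u_3e_3$ write $\|u\|^2=|u_2|^2/t^2+|u_3|^2$, so that $\|u\|\le|u|$.

**Lemma 1.** *If $Q_r\ge0$ and $\|u\|\le r$, then*
$$\min\big\{|M(m+Ku,\,m+u)|^2,\ |M(m+u,\,m+Ku)|^2\big\}>Q_r\big(P_0-\tfrac14Q_r\big).\tag{19}$$

*Proof.* By the symmetry $M\to M^T$ it suffices to treat the first term. Note that $Q_r\ge0$ implies $r\le1$. Define
$$P=\mathrm{Re}\langle v',v\rangle,\qquad Q=2P-(1+\tau)\ell\,\nu(v)-\frac{\nu(v')}{\kappa_0}.$$
The coefficients of $\nu(v)$ and $\nu(v')$ have product $(1+\tau)/(1-\tau)=e^{2\beta}$. The inequality of arithmetic and geometric means then gives $e^{2\beta}\nu(v)\nu(v')\le(P-Q/2)^2$. By (13) and our assumption, all non-zero $v,v'$ satisfy
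$$|M(v',v)|^2>Q\big(P-\tfrac14Q\big),\qquad Q\le2P.\tag{20}$$
In particular, $M(v',v)\neq0$ wherever $Q\ge0$.

We apply this to the loops
$$v=\lambda m+t\bar\lambda\bar m+y\,e_3,\qquad v'=\lambda m+\ell t\bar\lambda\bar m+\kappa y\,e_3,$$
$$y=\eta\lambda\cosh\alpha+\bar\eta\bar\lambda\sinh\alpha=e^{\alpha}\,\mathrm{Re}(\eta\lambda)+ie^{-\alpha}\,\mathrm{Im}(\eta\lambda).$$
Here $|\eta|\le r$, and $\alpha\ge0$ will be chosen below. On these loops $P=P_0+\kappa|y|^2\ge P_0$.

Consider first $\eta=0$. We have
$$\nu(\lambda m+s\bar\lambda\bar m)=(1+s^2)\cosh\delta-2s\sinh\delta,\qquad \cosh\delta=\frac1{1-\tau^2},\qquad\sinh\delta=\frac{\tau t}{1-\tau^2}.$$
This gives
$$\nu(v)=\frac{(1-\tau)(3+2\tau)}{1+\tau},\qquad \nu(v')=\ell^2(3-2\tau)(1-\tau^2)=\kappa_0P_0,$$
and hence $Q=2\tau\ell$.

The $e_3$ components lower $Q$ by
$$A_-(\mathrm{Re}\,y)^2+A_+(\mathrm{Im}\,y)^2,\qquad A_\pm=(A+2\kappa)e^{\pm\delta_3}-2\kappa.$$
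Since $\cosh\delta_3\ge1$, we have $A_+A_-\le A^2$. Choosing $e^{2\alpha}=A_+/A$ therefore makes the loss at most $A|\eta|^2$. So $Q\ge Q_r$ along each loop, and (20) gives
$$|M(v',v)|^2>Q_r\big(P_0-\tfrac14Q_r\big)\ge0.\tag{21}$$

Next we find the winding number of $M(v',v)$. First shrink $\eta$ to zero, and then shrink the imaginary parts of $v$ and $v'$ to zero. The first step keeps $Q\ge0$. So does the second, because the imaginary parts of the $e_1,e_2$ components contribute a negative definite term to $Q$. We end with positive multiples of $\xi_\lambda$, so by (18) the winding number is $2$.

Now $M(v',v)=\lambda^2\phi(\bar\lambda^2)$, where $\phi$ is the polynomial
$$\phi(z)=M(m+Ku_z,\,m+u_z),\qquad u_z=tz\,\bar m+(\eta\cosh\alpha+z\bar\eta\sinh\alpha)\,e_3.$$
By the argument principle, $\phi$ has no zero in $|z|\le1$. By the minimum modulus principle, the bound (21) holds for $|\phi|^2$ on the whole closed disc.

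It remains to check that every $u$ with $\|u\|\le r$ is some $u_z$. Put $z=u_2/t$. If $|z|=1$, then $u_3=0$ and we take $\eta=0$. Otherwise the real-linear equation $\eta\cosh\alpha+z\bar\eta\sinh\alpha=u_3$ has a solution, and
$$|u_3|\ge(\cosh\alpha-|z|\sinh\alpha)\,|\eta|\ge\sqrt{1-|z|^2}\;|\eta|.$$
Since $|u_3|^2\le r^2-|z|^2\le r^2(1-|z|^2)$, we get $|\eta|\le r$. ∎

### C. Strong birefringence: $\tau\ge1/3$

Take $\kappa=\kappa_0$ and $r=|u|\le1$. Then $Q_r=2\tau\ell(1-|u|^2)$, and the right-hand side of (19) is at least
$$(1-|u|^2)\,\ell^2\,\tau(6+\tau-4\tau^2).$$
Moreover,
$$\tau(6+\tau-4\tau^2)-\ell^{-2}=4\tau-1+2\tau^2(1-\tau)-\tau^4\ge3\tau-1\ge0.$$
Both terms in (19) therefore exceed $1-|u|^2$ on the closed unit ball. Lemma 2 of appendix A shows that this is impossible when $M\bar M=\mathbb 1$.

### D. Weak birefringence: $\tau\le1/3$

**Reduction to a plane.** The map $\sigma v=\overline{Mv}$ is an antilinear involution, and $M(v',v)=\langle\sigma v,v'\rangle$. Choose a $\sigma$-invariant complex plane $L$ containing $m$, with orthonormal basis $(m,n)$. For $v\in L$, the value $M(v',v)$ depends only on the orthogonal projection of $v'$ onto $L$.

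The $2\times2$ matrix $M_L$ of $M$ in this basis satisfies $M_L\bar M_L=\mathbb 1$. The diagonal equations show that its diagonal entries have the same modulus $c$, and $c>0$ by (19) with $r=0$. Multiplying $M$ and $n$ by suitable phases, we make these entries $c$ and $-c$. The off-diagonal equations then force the other two entries to be real. Thus
$$M(m+y'n,\,m+yn)=c(1-yy')-qy-q'y',\qquad c^2+qq'=1,\tag{22}$$
with $q,q'$ real. Let $q_+$ be whichever of $q,q'$ is larger in modulus, and let $q_-$ be the other. Replacing $n$ by $-n$ if necessary, we arrange $q_+\ge0$.

Define $\chi\ge0$ by $\cosh\chi=\max(c,1)$. If $c\le1$ then $q_-\ge0$, while if $c>1$ then $q_+\ge\sinh\chi\ge-q_-$. In both cases, for $0\le s\le r\le1$,
$$\begin{aligned}F(r,s)&:=c(1-rs)-q_+r-q_-s\\&\le\cosh\chi\,(1-rs)-\sinh\chi\,(r-s)\\&=\tfrac12\big[e^{\chi}(1-r)(1+s)+e^{-\chi}(1+r)(1-s)\big].\end{aligned}\tag{23}$$

**Choice of test vector.** Set
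$$r=1-\tau e^{-2\chi},\qquad \kappa=\kappa_0/r\ \in[\kappa_0,\ell].$$
Then
$$Q_r=\ell\tau^2e^{-2\chi}\big[4-(1+\tau)e^{-2\chi}\big],$$
so that $(3-\tau)\ell\tau^2e^{-2\chi}\le Q_r\le4\ell\tau^2$. It follows that $P_0-Q_r/4\ge\ell(3+\tau-3\tau^2)\ge3\ell$, and hence
$$Q_r\big(P_0-\tfrac14Q_r\big)\ \ge\ 3(3-\tau)\,\ell^2\tau^2e^{-2\chi}.\tag{24}$$

If $q_+=q$, take $u=rn$. Then $\|u\|\le r$, and
$$M(m+Ku,\,m+u)=F(r,s),\qquad s=r\langle n,Kn\rangle.$$

If instead $q_+=q'$, take $u=rK^{-1}n/\langle n,K^{-1}n\rangle$. Then $m+Ku\in L$, and
$$M(m+u,\,m+Ku)=F(r,s),\qquad s=r/\langle n,K^{-1}n\rangle.$$
Here too $\|u\|\le r$. To see this, put $\varrho=\kappa/\ell\in[\frac23,1]$ and $p=|\langle\bar m,n\rangle|^2$. Since $\varrho^2/(2\varrho-1)\le\frac43<t^2$,
$$\|\kappa K^{-1}n\|^2=1-p+\frac{p\varrho^2}{t^2}\le1-2p(1-\varrho)\le(1-p+p\varrho)^2=\langle n,\kappa K^{-1}n\rangle^2.$$

**The contradiction.** In either case $\kappa_0\le s\le r$. Scaling $u$ to zero connects $F(r,s)$ to $c>0$ through real values, and these are non-zero by (19). Thus $F(r,s)>0$.

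On the other hand, $1+\kappa_0=\ell(2-\tau^2)$ and $1-\kappa_0=\ell\tau(2-\tau)$, so (23) gives
$$F(r,s)\le\tfrac12e^{-\chi}\big[\tau(1+s)+2(1-s)\big]\le\tfrac12e^{-\chi}\big[\tau(1+\kappa_0)+2(1-\kappa_0)\big]\le(3-\tau)\,\ell\tau e^{-\chi}.$$
Hence $F(r,s)^2$ is at most the right-hand side of (24), which contradicts (19).

Both ranges of $\tau$ are now excluded, so $\Delta\ge2\beta$. This proves (2). The statement (3) is proved in appendix B.

## V. Another look at the consistency conditions

### A. One inequality in place of ten equations

Formula (8) uses two independent fields. There is also a version for a single physical field $\mathbf y=\mathcal N\mathbf x$:
$$\Gamma:=\max_{\mathbf x\ne0}\frac{(\mathbf E\times\mathbf H)\cdot(\mathbf D\times\mathbf B)}{\mathcal U^2}=\cosh^2\frac\Delta2.\tag{25}$$

To prove this, choose a unit vector $\mathbf k$ orthogonal to $\mathbf D$ and $\mathbf B$. Expand $\mathbf x$ in the four transverse modes, taken orthogonal with respect to $\mathcal N$, with frequencies $\omega_i$ and energies $\mathcal U_i$. The numerator of (25) is then
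$$\Big(\sum_i\omega_i\,\mathcal U_i\Big)\Big(\sum_i\mathcal U_i/\omega_i\Big).$$
If this is positive, we can orient $\mathbf k$ so that both factors are positive. Dropping the negative frequencies then increases both. Kantorovich's inequality [13] bounds what remains by $\mathcal U^2(\omega_++\omega_-)^2/(4\omega_+\omega_-)$. Equality holds when the energy is shared equally between the two forward modes, which proves (25).

The theorem now reads
$$\sqrt\Gamma\le\cosh\delta\le\Gamma.$$
In particular, a medium is metric if and only if the product of the Poynting vector and the Minkowski momentum never exceeds the squared energy density.

### B. Resonances of an inhomogeneous medium

Consider a bounded Lipschitz cavity in flat space, with perfectly conducting walls. Fill it with a time-independent medium $\mathcal N(\mathbf r)$ that is measurable, bounded, and uniformly positive. Let $\mathcal N_0(\mathbf r)$ be the pointwise optimal metric medium, including its admittance and axion. Let $\omega_n$ and $\omega_n^0$ be the $n$-th positive resonance frequencies of the two fillings, counted with multiplicity. Then for every $n$,
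$$\left|\ln\frac{\omega_n}{\omega_n^0}\right|\le\operatorname*{ess\,sup}_{\mathbf r}\ \mathrm{arcosh}\Big(\cosh^2\frac{\Delta(\mathbf r)}2\Big)\le\operatorname*{ess\,sup}_{\mathbf r}\Delta(\mathbf r).\tag{26}$$

Indeed, write Maxwell's equations as $\omega\mathbf x=\mathsf C\mathcal N\mathbf x$, where $\mathsf C$ is now the self-adjoint curl operator of the empty cavity. It has closed range, and a compact inverse on that range [16]. The numbers $1/\omega_n$ are the positive min–max values, over this range, of
$$\frac{\int\bar{\mathbf x}\cdot\mathsf C^{-1}\mathbf x}{\int\bar{\mathbf x}\cdot\mathcal N\mathbf x}.$$
Only the denominator depends on the medium, and (2) controls it pointwise. No short-wavelength approximation is involved.

## VI. Conclusion

Every lossless medium of positive energy has an optimal effective metric, given by a matrix geometric mean. The consistency conditions describe the case in which its error vanishes. In general the error is determined by the birefringence to within the sharp limits (2), however anisotropic or magneto-electric the medium may be. A bound on birefringence therefore certifies an analogue space-time at the level of the full constitutive tensor, once the admittance and axion are fitted.

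The result has definite limits. Both $\Delta$ and $\delta$ refer to a chosen observer. For general $\zeta$, the pair $(Y,\theta)$ comes from the two-parameter minimization (11), not from a closed formula. We have not decided whether the lower endpoint in (3) is itself attained. Dispersion, dissipation, and skewon terms lie outside the present argument.

## Appendix A: A fixed-point lemma

**Lemma 2.** *Let $M\bar M=\mathbb 1$, let $m$ be a unit vector, and let $0\le K\le\mathbb 1$ be Hermitian on $m^\perp$. Then the inequalities*
$$|M(m+Ku,\,m+u)|^2>1-|u|^2,\qquad |M(m+u,\,m+Ku)|^2>1-|u|^2$$
*cannot both hold for all $u\in m^\perp$ with $|u|\le1$.*

*Proof.* Suppose they do. Write
$$\overline{M^T(m+Ku)}=\gamma\,m+\rho,\qquad \rho\perp m,$$
where $\gamma$ and $\rho$ depend on $u$. Then $M(m+Ku,m+u)=\bar\gamma+\langle\rho,u\rangle$. Since $M$ is invertible, the map
$$u\mapsto-\frac{\bar\gamma\,\rho}{\max(|\gamma|^2,|\rho|^2)}$$
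is continuous. It sends the closed unit ball to itself, so it has a fixed point $u$ by Brouwer's theorem.

If $|\rho|\ge|\gamma|$ at this point, then $\bar\gamma+\langle\rho,u\rangle=0$, contrary to hypothesis. Hence $|u|<1$ and $\rho=-\gamma u$. The first inequality now gives
$$\overline{M^T(m+Ku)}=\gamma\,(m-u),\qquad |\gamma|^2(1-|u|^2)>1.$$
In the same way, the second inequality yields $\tilde u$ with $|\tilde u|<1$ and
$$\overline{M(m+K\tilde u)}=\tilde\gamma\,(m-\tilde u),\qquad |\tilde\gamma|^2(1-|\tilde u|^2)>1.$$

The relation $\bar MM=\mathbb 1$ implies $\langle\overline{Mv},\overline{M^Tv'}\rangle=\langle v',v\rangle$. Put
$$N=|1+\langle u,\tilde u\rangle|,\qquad \varpi=\sqrt{(1-|u|^2)(1-|\tilde u|^2)},$$
so that $0<\varpi\le1-|u||\tilde u|\le N$. Using $0\le\mathbb 1-K^2\le\mathbb 1$, we obtain
$$\frac N\varpi<|\gamma\tilde\gamma|\,N=|1+\langle Ku,K\tilde u\rangle|\le N+|u||\tilde u|\le N+1-\varpi.$$
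This rearranges to $(N-\varpi)(1-\varpi)<0$, although both factors are non-negative. ∎

## Appendix B: Media that saturate the bounds

Fix $\delta>0$, and take $\delta_1=\delta_2=\delta$ and $\delta_3=0$ in (10). Let $m=(e_1-ie_2)/\sqrt2$. Denote by $v^1,v^2,v^3$ the components of $v$ in the orthonormal basis
$$\frac{m+e_3}{\sqrt2},\qquad\frac{m-e_3}{\sqrt2},\qquad\bar m.$$
For $\chi\ge0$ define
$$M(v',v)=e^{\chi}\,v^1v'^2+e^{-\chi}\,v^2v'^1+v^3v'^3.$$

This matrix satisfies $M\bar M=\mathbb 1$. It has the form (12): take for the columns of $R^{-1}$ a basis of vectors fixed by $v\mapsto\overline{Mv}$. So (10) defines a medium of positive energy.

Furthermore,
$$M(\xi_\lambda,\xi_\lambda)=\lambda^2\cosh\chi+\bar\lambda^2$$
has mean zero. By (14), the distance from the metric media is exactly $\delta$ for every $\chi$.

At $\chi=0$ the last expression has a zero. Hence $\Delta=2\delta$, by (13) and (9).

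Now let $\chi\to\infty$. Unit vectors that maximize (13) have $|M(v',v)|\le1$, so $v^1v'^2\to0$. Every limit point therefore has $v^1=0$ or $v'^2=0$. The two cases are symmetric, so consider $v^1=0$. Then $v=v_+m+v_-\bar m+v_3e_3$ with $|v_3|=|v_+|$.

As the phase of $v$ varies, $\nu(v)$ ranges between $h-\psi$ and $h+\psi$, where
$$h=(\cosh\delta+1)|v_+|^2+\cosh\delta\,|v_-|^2,\qquad \psi=2\sinh\delta\,|v_+v_-|.$$
The Cauchy–Schwarz inequality gives $|\langle v',v\rangle|^2\le\nu(v')(h+\psi)$. The quotient in (13) is thus at most $(h+\psi)/(h-\psi)$. Finally,
$$\frac\psi h\le\frac{\sinh\delta}{\sqrt{\cosh\delta\,(\cosh\delta+1)}}=\tanh\beta,\qquad\text{where }\cosh^2\beta=\cosh\delta.$$

Hence $\limsup_{\chi\to\infty}\Delta\le2\beta$. Since $\Delta$ is continuous in $\chi$, it takes every value in $(2\beta,2\delta]$. This proves (3).

## References

1. S. Schuster and M. Visser, Phys. Rev. D **96**, 124019 (2017), arXiv:1706.06280.
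2. J. Plebański, Phys. Rev. **118**, 1396 (1960).
3. Y. N. Obukhov, T. Fukui, and G. F. Rubilar, Phys. Rev. D **62**, 044050 (2000), arXiv:gr-qc/0005018.
4. C. Lämmerzahl and F. W. Hehl, Phys. Rev. D **70**, 105022 (2004), arXiv:gr-qc/0409072.
5. Y. Itin, Phys. Rev. D **72**, 087502 (2005).
6. A. Favaro and L. Bergamin, Ann. Phys. (Berlin) **523**, 383 (2011), arXiv:1008.2343.
7. M. F. Dahl, *Determination of electromagnetic medium from the Fresnel surface*, arXiv:1103.3118.
8. V. A. Kostelecký and M. Mewes, Phys. Rev. D **66**, 056005 (2002).
9. J. Schneider, F. P. Schuller, N. Stritzelberger, and F. Wolz, *Gravitational closure of weakly birefringent electrodynamics*, arXiv:1708.03870.
10. K. van Kruining and J. B. Götte, *The conditions for the preservation of duality symmetry in a linear medium*, arXiv:1603.04048.
11. V. Perlick, J. Math. Phys. **52**, 042903 (2011), arXiv:1011.2536.
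12. A. C. Thompson, Proc. Amer. Math. Soc. **14**, 438 (1963).
13. R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. (Cambridge University Press, 2013).
14. R. Bhatia, *Positive Definite Matrices* (Princeton University Press, 2007).
15. L. Brickman, Proc. Amer. Math. Soc. **12**, 61 (1961).
16. R. Picard, Math. Z. **187**, 151 (1984).
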